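\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\oO}{\mathscr{O}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}[section]
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Fourier--Mukai partners of Enriques and bielliptic surfaces\\ via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. By a \emph{twisted variety} we mean a smooth connected projective $k$-scheme $X$ together with a class $\alpha\in\Br(X)$. We write $D(X,\alpha)$ for the bounded derived category of coherent $\alpha$-twisted sheaves. Two twisted varieties are \emph{twisted Fourier--Mukai partners} when these categories are equivalent as $k$-linear triangulated categories; if both classes are zero, one drops the word ``twisted''. A partner $(Y,\beta)$ of $(X,\alpha)$ is \emph{trivial} if some isomorphism $f\colon X\to Y$ satisfies $f^*\beta=\alpha$.

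This note gives a short proof of two theorems of Honigs, Lieblich and Tirabassi \cite{HLT}.

\begin{mainthm}\label{thm:enriques}
Suppose $\operatorname{char}k\geq3$. If $X$ is an Enriques surface over $k$ and $\alpha\in\Br(X)$, then every twisted Fourier--Mukai partner of $(X,\alpha)$ is trivial.
\end{mainthm}

\begin{mainthm}\label{thm:bielliptic}
Suppose $\operatorname{char}k\geq5$. If $X$ is a bielliptic surface over $k$, then every untwisted Fourier--Mukai partner of $X$ is trivial.
\end{mainthm}

The complex analogues are due to Bridgeland and Maciocia \cite{BM} and, for twisted Enriques surfaces, to Addington and Wray \cite{AW}. Following \cite{LO}, the proof in \cite{HLT} lifts an equivalence to characteristic $0$, applies the complex theorems, and specializes. Nearly all the work is in the lifting. It uses canonical covers, twisted Mukai vectors, the moduli stack of twisted complexes, an existence theorem for formal complexes, and a formula for the trace of an obstruction class, stated there as a conjecture and proved in \cite{LOtrace}. Tochitani \cite{Tochitani} has since obtained Theorem~\ref{thm:bielliptic} in all characteristics through a study of the autoequivalences of bielliptic surfaces.

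We keep the reduction to the complex theorems, and replace all of the lifting machinery by a count of dimensions. Let $P$ be the kernel of an equivalence $D(X,\alpha)\to D(Y,\beta)$, and put $h=\dim\H^1(X,T_X)$. The surface $X$ has a family of deformations over the Witt vectors with $h$ free parameters. Since $\omega_X$ is torsion and nontrivial, the obstruction space $\Ext^2(P,P)$ has dimension at most $h$. On the other hand, if $Y$ is held fixed, then $P$ cannot follow any nontrivial first-order deformation of $X$: composing with the inverse kernel would trivialize that deformation. The $h$ parameters therefore span the obstruction space, and every obstruction to lifting $P$ can be cancelled by adjusting them. We carry this out by solving the equation $d^2=0$ on a free resolution of $P$, one power of the characteristic at a time.

The principle behind this count is not new. The groups $\Ext^i(P,P)$ are the Hochschild cohomology of $D(X,\alpha)$, and their role in first-order deformations of equivalences was found by Toda \cite{Toda}; see \cite[\S4.2]{MS} for complex Enriques surfaces. Deforming one factor so as to cancel the obstruction of a kernel is a technique used in characteristic $0$ in \cite{HMS} and \cite{Morimura}. The closest general result is due to Kurama \cite[\S10]{Kurama}, who transports lifts across derived equivalences under the hypothesis $\H^0(\bigwedge^2T)=0$, using the derived deformation theory of gerbes and of twisted derived categories. Our contribution is an elementary argument for the lifting needed here. It uses none of these results, and no result of \cite{HLT}.

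Section~\ref{sec:twisted} contains two lemmas on kernels and identifies the type of the surface $Y$. Section~\ref{sec:deform} lifts the equivalence. Section~\ref{sec:proof} deduces the two theorems.

\section{Twisted sheaves}\label{sec:twisted}

From now on $k$ has characteristic $p\geq3$. A subscript denotes base change, derived in the case of complexes. A perfect complex over a local ring with residue field $k$ \emph{extends} $P$ if its base change to $k$ is isomorphic to $P$.

\subsection{Twisted kernels}

We represent a Brauer class by an Azumaya algebra and take twisted sheaves to be right modules over it. By Morita theory the choice of algebra does not matter. Moreover, twisted sheaves are \'etale locally the same as ordinary sheaves, by an identification that is unique up to tensoring with a line bundle.

Let $X$ and $Y$ be smooth and projective over a Noetherian ring $R$, with Azumaya algebras $\ms A$ and $\ms B$. A \emph{kernel} from $(X,\ms A)$ to $(Y,\ms B)$ is a perfect complex $P$ of $\ms A^{\mathrm{op}}\boxtimes\ms B$-modules on $X\times_RY$. It defines the functor
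\[
\Phi_P(E)=\mathbf R\pr_{Y*}\bigl(\pr_X^*E\otimes^{\mathbf L}_{\ms A}P\bigr).
\]
Kernels compose by convolution, compatibly with base change, and the identity kernel is $I_X=\Delta_*\ms A$.

Over a field, Canonaco and Stellari show that every equivalence $D(X,\alpha)\to D(Y,\beta)$ is isomorphic to $\Phi_P$ for a kernel $P$, which is unique up to isomorphism \cite[Theorem~1.1]{CS}. The inverse of $\Phi_P$ is its right adjoint, so by Serre duality it has kernel
\begin{equation}\label{eq:inverse}
Q=P^\vee\otimes\pr_X^*\omega_X[\dim X].
\end{equation}
Uniqueness gives $Q\circ P\cong I_X$ and $P\circ Q\cong I_Y$.

The next two lemmas are twisted forms of standard facts; for the second, compare \cite[Lemma~3.31 and Corollary~5.23]{Huybrechts}.

\begin{lem}\label{lem:ext}
Let $P$ be the kernel of an equivalence $D(X,\alpha)\to D(Y,\beta)$ over $k$. There is a spectral sequence
\[
E_2^{i,j}=\H^i\bigl(X,{\textstyle\bigwedge^j}T_X\bigr)\Longrightarrow\Ext^{i+j}(P,P),
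\]
and likewise with $Y$ in place of $X$.
\end{lem}

\begin{proof}
Composition with $Q$ is an equivalence between categories of kernels, so $\Ext^*(P,P)$ is isomorphic to $\Ext^*(I_X,I_X)$ and to $\Ext^*(I_Y,I_Y)$. \'Etale locally on $X\times X$ we may identify $I_X$ with $\oO_\Delta$, and the Koszul resolution gives $\ms Ext^j(\oO_\Delta,\oO_\Delta)=\Delta_*\bigwedge^jT_X$. Two such identifications differ locally by a unit, and conjugation by a unit acts trivially on $\ms Ext^j$. Hence $\ms Ext^j(I_X,I_X)=\Delta_*\bigwedge^jT_X$ globally. Now take the local-to-global spectral sequence.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $R$ be a Noetherian local ring with residue field $k$, and let $(X_1,\ms A_1)$ and $(X_2,\ms A_2)$ be smooth projective deformations of $(X,\ms A)$ over $R$. Suppose that a kernel $E$ between them extends $I_X$. Then $X_1\cong X_2$ as deformations of $X$, and $E$ defines an equivalence after base change to any field.
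\end{lem}

\begin{proof}
By properness, open conditions on $X_1\times_RX_2$ can be checked along the closed fiber. \'Etale locally near a point of that fiber, $E$ is an ordinary perfect complex with derived reduction $\oO_\Delta$. It is therefore an $R$-flat sheaf, by the local criterion of flatness, and it is generated by one section, by Nakayama's lemma. So $E$ is \'etale locally $\oO_\Gamma$, where $\Gamma\subset X_1\times_RX_2$ is the closed subscheme defined by the annihilator of $E$.

The scheme $\Gamma$ is flat and projective over $R$, with closed fiber $\Delta$. The projections $\Gamma\to X_i$ are isomorphisms on closed fibers, hence isomorphisms. Thus $\Gamma$ is the graph of an isomorphism $g\colon X_1\to X_2$ restricting to the identity of $X$. Being locally $\oO_\Gamma$, the sheaf $E$ is a Morita bimodule between $\ms A_1$ and $g^*\ms A_2$, which gives the last assertion.
\end{proof}

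\subsection{Partners of Enriques and bielliptic surfaces}

We use the following facts from the classification of surfaces in characteristic $p\geq3$.
\begin{enumerate}
\item[(a)] A smooth projective surface whose canonical bundle is torsion and nontrivial is Enriques, bielliptic or, only when $p=3$, quasi-bielliptic. In the last two cases $\H^1(\oO)\neq0$ \cite{BoMu}.
\item[(b)] If $X$ is Enriques, then $\omega_X$ has order $2$, we have $\H^1(X,\oO_X)=\H^0(X,T_X)=0$, and $\Br(X)\cong\mathbf Z/2$ \cite[Chapter~1]{CDL}.
\item[(c)] If $X$ is bielliptic and $p\geq5$, then $\omega_X$ has order $2$, $3$, $4$ or $6$. Moreover $X=(A\times B)/G$, where $A$ and $B$ are elliptic curves and $G$ is a finite group of order prime to $p$, which acts on both curves and acts faithfully by translations on $A$ \cite[Theorem~4 and the list after it]{BoMu}.
\end{enumerate}
A nontrivial torsion line bundle has no nonzero section. So in cases (b) and (c),
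\begin{equation}\label{eq:vanishing}
\H^2(X,\oO_X)=\H^0(X,\omega_X)^\vee=0,\qquad
\H^0\bigl(X,{\textstyle\bigwedge^2}T_X\bigr)=\H^0(X,\omega_X^{-1})=0.
\end{equation}

\begin{lem}\label{lem:type}
Let $(Y,\beta)$ be a twisted Fourier--Mukai partner of $(X,\alpha)$. If $X$ is Enriques, so is $Y$. If $X$ is bielliptic and $p\geq5$, then $Y$ is bielliptic.
\end{lem}

\begin{proof}
An equivalence $\Phi_P$ commutes with the Serre functors $-\otimes\omega[\dim]$ and their powers. By uniqueness of kernels, $Y$ is then a surface and $\omega_Y$ has the same order as $\omega_X$, so (a) applies to $Y$. By Lemma~\ref{lem:ext} and (b), the group $\Ext^1(P,P)$ vanishes if either surface is Enriques. By the same lemma it contains $\H^1(\oO_X)$ and $\H^1(\oO_Y)$, so it is nonzero if either surface is bielliptic or quasi-bielliptic.
\end{proof}

\section{Deformations of twisted kernels}\label{sec:deform}

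Let $W$ be the ring of Witt vectors of $k$, and let $S=W[[x_1,\dots,x_h]]$. For $c\in k^h$, a subscript $c$ denotes base change along the map $S\to k[\eps]/(\eps^2)$ given by $p\mapsto0$ and $x_i\mapsto c_i\eps$. For $\xi\in(pW)^h$, a subscript $\xi$ denotes base change along the map $S\to W$ given by $x_i\mapsto\xi_i$.

\subsection{Hensel's lemma for complexes}

\begin{prop}\label{prop:hensel}
Let $Z$ be a smooth projective $S$-scheme with an Azumaya algebra $\ms C$, and let $P$ be a perfect complex of $\ms C_k$-modules on $Z_k$. Suppose that
\begin{enumerate}
\item $\dim\Ext^2(P,P)\leq h$;
\item if $P$ extends to $(Z_c,\ms C_c)$, then $c=0$.
\end{enumerate}
Then $P$ extends to $(Z_\xi,\ms C_\xi)$ for some $\xi\in(pW)^h$.
\end{prop}

\begin{proof}
\emph{Step 1: a free resolution.} Choose a very ample $\oO(1)$ on $Z$ such that $\H^i(Z_k,\ms C_k(m))=0$ for all $i,m>0$, and form the graded ring
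\[
\Lambda=S\oplus\bigoplus_{m>0}\H^0(Z,\ms C(m)).
\]
Its graded pieces are finite free $S$-modules, and their formation commutes with base change. The ring $\Lambda_k$ is finite over the homogeneous coordinate ring of $Z_k$, hence Noetherian.

Represent $P$ by a bounded below complex $J$ of injective quasi-coherent $\ms C_k$-modules, and put $N=\bigoplus_{m\geq0}\H^0(Z_k,J(m))$, with sections taken term by term. This is a complex of graded $\Lambda_k$-modules, and its total cohomology is finitely generated by Serre's theorems. So there is a quasi-isomorphism $(F,d)\to N$ in which $F$ is bounded above and each $F^i$ is a finite sum of modules $\Lambda_k(-m)$ with $m\geq0$. Sheafifying gives a quasi-isomorphism $\widetilde F\to J$. Using homomorphisms that preserve the grading, we have
\[
\Hom^\bullet(F,F)\simeq\Hom^\bullet(F,N)=\Hom^\bullet(\widetilde F,J).
\]
Hence
\begin{equation}\label{eq:ext2}
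\Ext^2(P,P)=\frac{\{o\in\Hom^2(F,F)\mid do=od\}}{\{du+ud\mid u\in\Hom^1(F,F)\}}.
\end{equation}

\emph{Step 2: the equation.} Let $F^i_S$ be the sum of modules $\Lambda(-m)$ with the same twists as $F^i$, and put $C^j=\prod_i\Hom(F_S^i,F_S^{i+j})$. This is a product of copies of $S$, and it reduces over $k$ to $\Hom^j(F,F)$. We fix coordinates and regard its elements as families of power series in $x_1,\dots,x_h$.

Suppose that $\delta\in C^1$ lifts $d$, and that $\delta^2$ vanishes after base change to $R=k[\eps]/(\eps^2)$ or $R=W$ along one of the maps above. Sheafifying gives a bounded above complex of locally free $\ms C_R$-modules of finite rank, whose reduction is $\widetilde F\cong P$. Since this reduction is perfect, the complex is perfect near the closed fiber, and so everywhere by properness. It is therefore an extension of $P$. Thus it suffices to find a lift $\delta$ of $d$ and a point $\xi\in(pW)^h$ with $\delta^2(\xi)=0$.

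\emph{Step 3: the linear terms.} Take any lift $\delta_1\in C^1$ of $d$. Since $d^2=0$, we can write
\[
\delta_1^2\equiv\sum_ix_io_i\mod (p)+(x_1,\dots,x_h)^2,\qquad o_i\in\Hom^2(F,F).
\]
Each $o_i$ commutes with $d$, because $\delta_1^2$ commutes with $\delta_1$. Suppose that $\sum c_io_i=du+ud$ with $c\in k^h$. Then $(\delta_1)_c-\eps u$ has square zero, so as in Step~2 it defines an extension of $P$ to $Z_c$. By the second hypothesis, $c=0$. Thus $o_1,\dots,o_h$ are linearly independent in $\Ext^2(P,P)$. By the first hypothesis, they span it.

\emph{Step 4: successive approximation.} We construct $\delta_n\in C^1$ and $\xi_n\in(pW)^h$ with
\[
\delta_n\equiv\delta_1\pmod p,\qquad\delta_n^2(\xi_n)\equiv0\pmod{p^n}.
\]
For $n=1$, take the point $0$. Given the $n$th pair, write $\delta_n^2(\xi_n)=p^no$. The reduction of $o$ modulo $p$ commutes with $d$, again because $\delta_n^2$ commutes with $\delta_n$. By Step~3 and \eqref{eq:ext2}, there are $c\in W^h$ and $u\in C^1$ whose reductions satisfy
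\[
o+\sum_ic_io_i+du+ud=0\quad\text{in }\Hom^2(F,F).
\]
Put $\delta_{n+1}=\delta_n+p^nu$ and $\xi_{n+1}=\xi_n+p^nc$. The $i$th partial derivative of $\delta_n^2$ at $\xi_n$ reduces to $o_i$, and $2n\geq n+1$. So Taylor expansion gives
\[
\delta_{n+1}^2(\xi_{n+1})\equiv p^n\Bigl(o+\sum_ic_io_i+du+ud\Bigr)\equiv0\pmod{p^{n+1}}.
\]
Both sequences converge $p$-adically, and their limits satisfy $\delta^2(\xi)=0$.
\end{proof}

\subsection{Deformations of the surfaces}

The families to which we apply Proposition~\ref{prop:hensel} are well known; see \cite{Partsch} for a much fuller study of the bielliptic case.

\begin{lem}\label{lem:family}
Let $X$ be an Enriques surface, or a bielliptic surface with $p\geq5$, and take $h=\dim\H^1(X,T_X)$. There is a smooth projective deformation $X_S$ of $X$ over $S$ such that $X_c$ is a trivial deformation only for $c=0$. Every $\alpha\in\Br(X)[2]$ is the restriction of the class of an Azumaya algebra on $X_S$.
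\end{lem}

\begin{proof}
We first find a formal deformation over $S$ with bijective Kodaira--Spencer map. If $X$ is Enriques, then $\Omega^1_X\otimes\omega_X\cong T_X$, so $\H^2(X,T_X)\cong\H^0(X,T_X)^\vee=0$. The miniversal deformation then has base $S$.

Let $X=(A\times B)/G$ be bielliptic. Since $|G|$ is prime to $p$, the $G$-equivariant deformations of the curve $A$ have tangent space $\H^1(T_A)^G$ and obstruction space $\H^2(T_A)^G=0$, and similarly for $B$. Take the product of the two miniversal equivariant families and divide by the free action of $G$. This gives a formal deformation of $X$ over a power series ring over $W$. Its Kodaira--Spencer map is the inclusion
\[
\H^1(T_A)^G\oplus\H^1(T_B)^G\subset\H^1(T_{A\times B})^G=\H^1(T_X).
\]
The other K\"unneth summands of $\H^1(T_{A\times B})$ are $\H^0(T_A)\otimes\H^1(\oO_B)$ and $\H^1(\oO_A)\otimes\H^0(T_B)$. Each is dual to $\H^0(\omega_{A\times B})$, whose space of invariants is $\H^0(\omega_X)=0$. So the inclusion is an equality.

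In both cases an ample line bundle extends to the formal family, since $\H^2(\oO_X)=0$. Grothendieck's algebraization theorem now gives $X_S$.

Finally, $\alpha$ comes from $\H^2(X,\mu_2)$, which equals $\H^2(X_S,\mu_2)$ by proper base change. It remains to apply Gabber's theorem: on a projective scheme over an affine base, every torsion class in $\H^2(\mathbf G_m)$ is the class of an Azumaya algebra \cite[\S4.2]{CTS}.
\end{proof}

\subsection{Lifting an equivalence}

\begin{thm}\label{thm:lift}
Let $(X,\alpha)$ and $(Y,\beta)$ be partners as in Theorem~\ref{thm:enriques}, or as in Theorem~\ref{thm:bielliptic} with $\alpha=\beta=0$. They have smooth projective lifts $(X_W,\alpha_W)$ and $(Y_W,\beta_W)$ over $W$ such that
\[
D(X_L,\alpha_L)\simeq D(Y_L,\beta_L)
\]
for every field $L\supset W$. We can take $\alpha_W=0$ if $\alpha=0$, and $\beta_W=0$ if $\beta=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:type} and fact (b), Lemma~\ref{lem:family} applies to both twisted surfaces. For $X$ it gives a family $(X_S,\ms A_S)$. For $Y$, setting the parameters equal to zero, it gives a lift $(Y_W,\ms B_W)$. We choose the algebra $\oO$ whenever the class is zero. Represent $\alpha$ and $\beta$ by the restrictions of these algebras, and let $P$ and $Q$ be the kernels of an equivalence and its inverse.

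We check the hypotheses of Proposition~\ref{prop:hensel} for $P$, with $Z=X_S\times_WY_W$ and $\ms C=\ms A_S^{\mathrm{op}}\boxtimes\ms B_W$. Lemma~\ref{lem:ext} and \eqref{eq:vanishing} give
\[
\dim\Ext^2(P,P)\leq\dim\H^2(\oO_X)+\dim\H^1(T_X)+\dim\H^0\bigl({\textstyle\bigwedge^2}T_X\bigr)=h.
\]
Next, suppose that $P$ extends to $Z_c=X_c\times_kY$. Compose the extension with the constant deformation of $Q$. The result is a kernel from $X_c$ to the constant deformation of $X$, and it extends $Q\circ P\cong I_X$. By Lemma~\ref{lem:diagonal} the deformation $X_c$ is trivial, so $c=0$.

Proposition~\ref{prop:hensel} now gives a lift $(X_W,\ms A_W)=(X_\xi,\ms A_\xi)$ and a kernel $P_W$ on $X_W\times_WY_W$ extending $P$. Formula \eqref{eq:inverse}, applied to $P_W$ and $\omega_{X_W/W}$, defines a kernel $Q_W$ extending $Q$. The composites $Q_W\circ P_W$ and $P_W\circ Q_W$ extend $I_X$ and $I_Y$. By Lemma~\ref{lem:diagonal} both define equivalences over $L$, and hence so does $P_W$.
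\end{proof}

\section{Proof of Theorems \ref{thm:enriques} and \ref{thm:bielliptic}}\label{sec:proof}

We conclude along the lines of \cite{HLT}, using two published results.
\begin{enumerate}
\item[(A)] Over $\C$, every twisted Fourier--Mukai partner of a twisted Enriques surface is trivial \cite{AW}, and every untwisted partner of a bielliptic surface is trivial \cite[Proposition~6.2]{BM}.
\item[(B)] Suppose that two smooth projective families of varieties over a discrete valuation ring with residue field $k$ have isomorphic generic fibers. If the closed fibers are not ruled, then they are birational \cite[Theorem~1]{MM}.
\end{enumerate}

Let $(X,\alpha)$ and $(Y,\beta)$ be partners as in either theorem. The surfaces, the Azumaya algebras, the kernels $P$ and $Q$, and the isomorphisms $Q\circ P\cong I_X$ and $P\circ Q\cong I_Y$ are all defined over a countable algebraically closed subfield of $k$. We may therefore assume that $k$ is countable. The fraction field $K$ of $W$ then has characteristic $0$ and the cardinality of the continuum, so we may identify its algebraic closure with $\C$.

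Take the lifts given by Theorem~\ref{thm:lift}. The surface $X_\C$ has numerically trivial canonical class, has $\H^2(\oO)=0$ by semicontinuity, and has the same $\chi(\oO)$ as $X$. It is thus Enriques if $X$ is Enriques, and bielliptic if $X$ is bielliptic. By (A),
\[
(X_\C,\alpha_\C)\cong(Y_\C,\beta_\C).
\]
Since $\C$ is algebraic over $K$, we already have $(X_{K'},\alpha_{K'})\cong(Y_{K'},\beta_{K'})$ for some finite extension $K'$ of $K$. The integral closure $R$ of $W$ in $K'$ is a discrete valuation ring with residue field $k$. The surfaces $X$ and $Y$ are minimal of Kodaira dimension $0$. Applying (B) to $X_R$ and $Y_R$ shows that they are birational, and minimality then gives $X\cong Y$. This proves Theorem~\ref{thm:bielliptic}.

In the Enriques case both Brauer groups have order $2$, so it remains to show that $\alpha=0$ if and only if $\beta=0$. If $\alpha=0$, then $\alpha_W=0$ by our choice of lift, and so $\beta_{K'}=0$. The Brauer group of the regular integral scheme $Y_R$ injects into that of its function field \cite[\S3.5]{CTS}. Hence $\beta_R=0$, and $\beta=0$. The converse is proved in the same way. This proves Theorem~\ref{thm:enriques}. \qed

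\end{document}
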